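\documentclass[11pt,letterpaper]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyr}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathscr{C}}
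\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Leading terms of signed characteristic power series]{Leading terms of signed characteristic power series at all supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for each sign separately, the order of vanishing and the leading coefficient (up to a $p$-adic unit) of a characteristic power series of the signed Selmer groups of an elliptic curve $E/\Q$ at any supersingular prime $p$. Castella proved such a formula for the pair of signs when $p>2$, $a_p=0$, $\sha(E/\Q)[p^\infty]$ is finite and the strict regulator is nonzero. We remove all four hypotheses, using derived heights when the height pairing degenerates, and we show that for $a_p\neq0$ the two orders of vanishing differ by at most one. The formula extends to every number field in which $p$ is unramified, where exceptional zeros can occur. It is deduced from a result for abelian varieties with good reduction above $p$ over arbitrary number fields.
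\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve with good reduction at a prime $p$. Write $\Gamma$ for the Galois group of the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$, fix a topological generator $\gamma$, and identify $\Lambda=\Z_p[[\Gamma]]$ with $\Z_p[[X]]$ by $\gamma=1+X$.

For ordinary $p$, Schneider \cite{Sch} and Perrin-Riou \cite{PR92} showed that a characteristic power series of the dual Selmer group over $\Q_\infty$ obeys a formula of Birch--Swinnerton-Dyer type at $X=0$. For supersingular $p$ this module is not torsion, and one uses instead the plus and minus Selmer groups of Kobayashi \cite{Kob03} if $a_p=0$, or the $\sharp/\flat$ Selmer groups of Sprung \cite{Spr12} in general. When the Selmer group over the base is finite, values at $X=0$ were computed by B.~D.~Kim \cite{Kim}, Ahmed--Lim \cite{AL} and Ponsinet \cite{Pon}. In rank $r\geq1$ a formula was conjectured by Kundu--Ray \cite[Conj.~3.15]{KR}, after \cite{BPR} and \cite{Spr15}. The result closest to ours is due to Castella \cite{Cas}. Assuming that $p>2$, $a_p=0$, $\sha(E/\Q)[p^\infty]$ is finite and the strict regulator $\Reg_p^{\rm str}$ is nonzero, he deduced from Perrin-Riou's work \cite{PR93} that the smaller of the two orders of vanishing is $r$, and that the coefficients of $X^r$ are as predicted.

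In this paper we remove these four hypotheses, treat each sign on its own, and allow other base fields and abelian varieties.

\subsection{Main results}

Put $\ell=\log_p\circ\kappa$, where $\kappa$ is the cyclotomic character. We write $\sim_p$ for equality up to a $p$-adic unit and $\xi^*$ for the first nonzero coefficient of a power series $\xi$. The characteristic power series of a non-torsion module is $0$, of order $\infty$. For an abelian variety $A$ over a number field $F$, with dual $A'$, put
\[
s={\rm corank}_{\Z_p}\Sel_{p^\infty}(A/F),\qquad
\cB(A/F)=\frac{\#\bigl(\sha(A/F)[p^\infty]/{\rm div}\bigr)\cdot{\rm Tam}(A/F)}{\#A(F)_{\rm tors}\cdot\#A'(F)_{\rm tors}},
\]
where ${\rm div}$ is the maximal divisible subgroup and ${\rm Tam}$ is the product of the Tamagawa numbers at the finite places.

Let $p$ be any supersingular prime for $E/\Q$. Put $\delta=1$ if $p$ is odd and $\delta=2$ if $p=2$. The Frobenius $\phi$ of $D_p(E)=\rH^1_{\rm dR}(E/\Q_p)$ is normalized by $\phi^2-a_p\phi+p=0$; it is $p$ times the operator used in \cite{Cas}. With $\omega_E$ a N\'eron differential, put
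\[
N_\flat=\phi^{\delta-1}(\phi-1)^2\omega_E,\qquad N_\sharp=\phi N_\flat.
\]
For $\bullet\in\{\sharp,\flat\}$ the line $\Q_pN_\bullet$ splits the Hodge filtration. It therefore defines a $p$-adic height pairing on the Tate module of $\Sel_{p^\infty}(E/\Q)$, whose discriminant we denote by $\Reg_p^\bullet$. Let $\xi^\bullet$ be a characteristic power series of the dual of the $\bullet$-Selmer group over $\Q_\infty$ (see \S\ref{ss:conditions}). For $p>2$ and $a_p=0$ the signs $(\flat,\sharp)$ are Kobayashi's $(+,-)$, and the two lines are those spanned by the vectors $N_+,N_-$ of \cite{Cas}.

In \S\ref{ss:derived} we attach to each sign a filtration $\rH^1_f(\Q,V_pE)=S_\bullet^{(1)}\supset S^{(2)}_\bullet\supset\cdots$ by the successive kernels of derived height pairings, and a derived regulator $\Reg^{\rm der}_\bullet$. The first of these pairings is, up to sign, the height attached to $N_\bullet$.

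\begin{thmintro}\label{thm:A}
Let $p$ be any prime of good supersingular reduction for $E/\Q$, let $r=\rank_\Z E(\Q)$, and put $\varrho_\bullet=\ord_X\xi^\bullet$. For each $\bullet\in\{\sharp,\flat\}$:
\begin{itemize}
\item[(i)] We have $\varrho_\bullet\geq s$ and
\[
(X^{-s}\xi^\bullet)(0)\;\sim_p\;u_\bullet\cdot\ell(\gamma)^{-s}\cdot\Reg_p^\bullet\cdot\,\cB(E/\Q).
\]
Here $u_\bullet\sim_p1$ unless $(p,\bullet)=(2,\sharp)$, in which case $u_\sharp\sim_24$ if $a_2=0$ and $u_\sharp\sim_22$ otherwise. In particular, $\varrho_\bullet=r$ if and only if $\sha(E/\Q)[p^\infty]$ is finite and $\Reg_p^\bullet\neq0$.
\item[(ii)] In all cases $\varrho_\bullet=\sum_{k\geq1}\dim S_\bullet^{(k)}<\infty$, and
\[
\xi^{\bullet,*}\;\sim_p\;\ell(\gamma)^{-\varrho_\bullet}\cdot\Reg^{\rm der}_\bullet\cdot\,\cB(E/\Q).
\]
\item[(iii)] If $a_p\neq0$, then $|\varrho_\sharp-\varrho_\flat|\leq1$. Moreover
\[
\xi^{\flat,*}\sim_p\frac{a_p}{2}\,\xi^{\sharp,*}\quad\text{if }\varrho_\flat>\varrho_\sharp,\qquad\qquad
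\xi^{\sharp,*}\sim_p\frac{p^2a_p}{2}\,\xi^{\flat,*}\quad\text{if }\varrho_\sharp>\varrho_\flat.
\]
\end{itemize}
\end{thmintro}

\begin{rem}
Suppose $r\geq1$, $\sha(E/\Q)[p^\infty]$ is finite and $\Reg_p^{\rm str}\neq0$. Then at most one of $\Reg_p^\sharp,\Reg_p^\flat$ vanishes (Remark~\ref{rem:str}), so (i) contains the main theorem of \cite{Cas}. If also $a_p\neq0$, then by (iii) both orders lie in $\{r,r+1\}$, and \emph{both} leading coefficients are given by the usual regulators, without derived heights.
\end{rem}

\begin{rem}
The conjecture of Kundu--Ray also predicts that $\varrho_\bullet=r$ for both signs. We do not prove this. By (i) it is equivalent to the finiteness of $\sha(E/\Q)[p^\infty]$ together with the non-vanishing of both regulators. The latter is a supersingular analogue of Schneider's conjecture, which we cannot decide even for $r=1$.
\end{rem}

Now let $F$ be a number field in which $p$ is unramified, and choose a sign $\epsilon_v\in\{\sharp,\flat\}$ for each $v\mid p$. Let $\xi^\epsilon$ be a characteristic power series of the dual of the corresponding Selmer group over the cyclotomic $\Z_p$-extension $F_\infty$. For $p>2$ and $a_p=0$ its local conditions are the plus and minus conditions of \cite{Kim,KO}. With $\sigma$ the Frobenius of $F_v$, put
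\begin{equation}\label{eq:N}
N_\flat(\alpha)=\phi^{\delta-1}(\phi-\sigma)(\phi-\sigma^{-1})(\alpha\otimes\omega_E),\qquad N_\sharp(\alpha)=\phi N_\flat(\alpha)\qquad(\alpha\in\cO_{F_v}).
\end{equation}
Let $\underline N_\epsilon$ be a $\Z_p$-basis of $\bigoplus_vN_{\epsilon_v}(\cO_{F_v})$, and let $e$ be the dimension of the intersection of its $\Q_p$-span with $\bigoplus_vF_v\omega_E$. Definition~\ref{def:reg} attaches a regulator to $\underline N_\epsilon$ even when $e>0$.

\begin{thmintro}\label{thm:B}
Let $p$ be a supersingular prime for $E/\Q$, let $F$ be a number field unramified at $p$, and let $\epsilon$ be any choice of signs.
\begin{itemize}
\item[(i)] $X^{\max(s,e)}$ divides $\xi^\epsilon$, and $(X^{-s}\xi^\epsilon)(0)\sim_p\ell(\gamma)^{-s}\cdot\Reg(\underline N_\epsilon)\cdot\cB(E/F)$.
\item[(ii)] The order of $\xi^\epsilon$ is $\varrho=\sum_{k\geq1}\dim S^{(k)}_\epsilon$. If it is finite, then $\xi^{\epsilon,*}\sim_p\ell(\gamma)^{-\varrho}\cdot\Reg_\epsilon^{\rm der}\cdot\,\cB(E/F)$.
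\item[(iii)] For $E:y^2+y=x^3$ and all signs $+$, the difference $\ord_X\xi^\epsilon-\rank_\Z E(F)$ is unbounded as $p$ varies over odd supersingular primes and $F$ over abelian fields unramified at $p$.
\end{itemize}
\end{thmintro}

Thus the literal analogue of the conjecture of Kundu--Ray over number fields is false. For odd $p$, the integer $e$ is nonzero only if $a_p=0$, and is then twice the number of $v$ with $\epsilon_v=+$ and $4\mid[F_v:\Q_p]$. The anomalous structure of the plus condition at these primes was found by Kitajima--Otsuki \cite{KO}.

Both theorems come from a more general one. Let $A/F$ have good reduction above $p$, with no condition on the slopes or on the ramification of $p$, and put $g=[F:\Q]\dim A$. Let $\cH$ be the module of classes in the Iwasawa cohomology of $T_pA$ at the primes above $p$ whose bottom component is a Kummer class. A tuple $\bc\in\cH^g$ defines a Coleman map $\Col_\bc$ with values in $\Lambda^g$ and a dual Selmer group $\X_\bc$ (see \S\ref{ss:complex}). Let $\cF_\bc$ be the product of characteristic power series of $\X_\bc$ and $\coker(\Col_\bc)$.

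\begin{thmintro}\label{thm:C}
There is a canonical lift $\Log:\cH\to D=\bigoplus_{v\mid p}\mathbf D_{\rm dR}(F_v,V_pA)$ of the Bloch--Kato logarithm, whose image spans $D$ over $\Q_p$, such that for every $\bc\in\cH^g$:
\begin{itemize}
\item[(i)] $X^s$ divides $\cF_\bc$, and
\[
(X^{-s}\cF_\bc)(0)\;\sim_p\;\ell(\gamma)^{-s}\cdot\Reg(\Log\bc)\cdot\#A(F\otimes\Q_p)[p^\infty]\cdot\cB(A/F).
\]
\item[(ii)] The order of $\cF_\bc$ is $\varrho=\sum_{k\geq1}\dim S_\bc^{(k)}$. If it is finite, then
\[
\cF_\bc^*\;\sim_p\;\ell(\gamma)^{-\varrho}\cdot\Reg^{\rm der}_\bc\cdot\,\#A(F\otimes\Q_p)[p^\infty]\cdot\cB(A/F).
\]
\end{itemize}
\end{thmintro}

\begin{rem}
The condition $\bc\in\cH^g$ says that $\Col_\bc$ modulo $X$ factors through the dual exponential. Since $\Log(\cH)$ spans $D$, the regulator of every splitting of the Hodge filtration occurs in (i). For $p$ odd and unramified in $F$, part (i) is a signed counterpart of Perrin-Riou's formulas \cite{PR93,PR95}, which we do not use.
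\end{rem}

\subsection{Outline of the proof}

In Section~\ref{sec:heights} we define $\Log$ by comparing two ways of lifting a local class to an extension of $V_pA$ by $\Q_p(1)$: through Frobenius, and through the cyclotomic deformation modulo $X^2$. In Section~\ref{sec:formula} we realize $\cF_\bc$ as the determinant of a Selmer complex, whose first Bockstein map is the height attached to $\Log\bc$. Selmer complexes and their descent formalism are due to Nekov\'a\v r \cite{Nek06}. Derived heights are due to Bertolini--Darmon \cite{BD} and Howard \cite{How}; see \cite{CHKLL,San} for related leading term formulas.

In Section~\ref{sec:signed} we compute $\Log$ on the classes defining the signed Coleman maps. The method, approximation by norms with small denominators, is in the spirit of \cite{PR94} and of Kobayashi's construction of supersingular heights \cite{Kob13}. Finally, Theorem~\ref{thm:A}(iii) comes from the functional equation of the Mazur--Tate elements, together with the fact that the derivative of Sprung's logarithm matrix at $X=0$ has nonzero off-diagonal entries when $a_p\neq0$.

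\section{Heights and Iwasawa cohomology}\label{sec:heights}

In this section we recall the $p$-adic heights that we need and construct the map $\Log$.

\subsection{Notation}\label{ss:notation}

Let $A/F$ have good reduction above $p$. Let $T,T'$ be the Tate modules of $A,A'$, and put $V=T\otimes\Q_p$ and $V'=T'\otimes\Q_p={\rm Hom}(V,\Q_p(1))$. Let $\Sigma$ consist of the places above $p\infty$ and the bad places, and let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. From now on $\Gamma={\rm Gal}(F_\infty/F)$, with quotients $\Gamma_n$ of order $p^n$, and $\lambda=\ell/\ell(\gamma)$. Let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$.

For a $\Lambda$-module $B$ put $T_B=T\otimes_{\Z_p}B$, with $\tau\in G_\Sigma$ acting on $B$ by $(1+X)^{-\lambda(\tau)}$. The cohomology of $T_\Lambda$ is Iwasawa cohomology. We use bold letters for its elements and the corresponding plain letters for their images modulo $X$. Cohomology of $F_p=F\otimes\Q_p$ means the sum over $v\mid p$. Signs $\pm$ in formulas depend only on conventions and play no role.

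For finite $v\nmid p$ all $\rH^i(F_v,V)$ vanish. For $v\mid p$, the groups $A(F_{\infty,w})[p^\infty]$ and $A'(F_{\infty,w})[p^\infty]$ with $w\mid v$ are finite by Imai's theorem \cite{Ima}. Hence $\rH^2(F_v,T_\Lambda)$ is finite and $\rH^0(F_v,V)=\rH^2(F_v,V)=0$. Put $D_v=\mathbf D_{\rm dR}(F_v,V)$. By \cite[\S3]{BK}, the exponential identifies $D_v/\Fil^0$ with $\rH^1_f(F_v,V)=A(F_v)\hat\otimes\Q_p$, which is the annihilator of $\rH^1_f(F_v,V')$. The dual exponential $\exp^*:\rH^1(F_v,V)\twoheadrightarrow\Fil^0D_v$ satisfies
\begin{equation}\label{eq:dualexp}
\inv_v(z\cup y)=\pm\Tr_{F_v/\Q_p}[\exp^*z,\log y]_{\rm dR}\qquad(y\in\rH^1_f(F_v,V')).
\end{equation}
Let $\cH_v\subset\rH^1(F_v,T_\Lambda)$ be the preimage of $\rH^1_f(F_v,V)$, so that $\cH=\bigoplus_{v\mid p}\cH_v$. For any $v$ and $b\in\rH^1(F_v,\Q_p(1))$ put $\ell_v(b)=\inv_v(\ell\cup b)$.

\subsection{A lift of the logarithm}

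A local or global cocycle $y$ with values in $V'$ defines an extension $0\to\Q_p(1)\to V_y\to V\to0$, with a linear section $\jmath$ such that $y(\tau)={}^\tau\!\jmath-\jmath$. If $x$ is a cocycle with values in $V$, the cochain $\tau\mapsto{}^\tau\!\jmath(x(\tau))+b(\tau)$ has coboundary $\partial b-x\cup y$. The same holds after tensoring with $\Lambda/X^2$, where the coboundary of $x+Xx'$ is $\partial x+X(\partial x'-\lambda\cup x)$. So the cocycles lifting a cocycle $x+Xx'$ to $V_y\otimes\Lambda/X^2$ correspond to the pairs of $\Q_p(1)$-valued cochains $(b,b')$ with
\begin{equation}\label{eq:cochain}
\partial b=x\cup y,\qquad\partial b'=\lambda\cup b+x'\cup y.
\end{equation}

Let $v\mid p$ and $y\in\rH^1_f(F_v,V')$. Then $V_y$ is crystalline. As $V$ and $\Q_p(1)$ have different weights, $\mathbf D_{\rm cris}(V_y)\to\mathbf D_{\rm cris}(V)$ has a unique Frobenius-equivariant section. We extend it $F_v$-linearly to $D_v$, denote it by $\nu\mapsto\tilde\nu$, and put
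\[
w_y(\nu)=\exp_{V_y}(\tilde\nu)\in\rH^1(F_v,V_y).
\]
This lifts $\exp\nu$. For $\omega\in\Fil^0D_v$ it lies in the subspace $\rH^1(F_v,\Q_p(1))$, and
\begin{equation}\label{eq:fil}
\ell_v(w_y(\omega))=\pm\Tr_{F_v/\Q_p}[\omega,\log y]_{\rm dR}.
\end{equation}
Indeed, $\log y$ is the difference between the Frobenius and Hodge splittings of the extension, so $\tilde\omega$ is congruent modulo $\Fil^0$ to $\pm[\omega,\log y]_{\rm dR}\in F_v=\mathbf D_{\rm dR}(\Q_p(1))$; and $\ell_v\circ\exp_{\Q_p(1)}=\pm\Tr_{F_v/\Q_p}$ by class field theory. (Compare \cite{AKS}.)

\begin{prop}\label{prop:Log}
There is a unique map $\Log:\cH_v\to D_v$ such that $\exp(\Log\bx)=x$ and the following holds. For every $y\in\rH^1_f(F_v,V')$ the class $\bx$ modulo $X^2$ lifts to $\rH^1(F_v,V_y\otimes\Lambda/X^2)$, and every such lift $\tilde\bx$ satisfies
\[
\ell_v\bigl(\tilde x-w_y(\Log\bx)\bigr)=0.
\]
This map is $\Z_p$-linear, its image spans $D_v$, and
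\begin{equation}\label{eq:LogX}
\Log(X\bz)=\pm\ell(\gamma)\exp^*z\qquad(\bz\in\rH^1(F_v,T_\Lambda)).
\end{equation}
In particular, $\Log(f\bx)=f(0)\Log\bx$ for $f\in\Lambda$ and $\bx\in\cH_v$.
\end{prop}

\begin{proof}
Since $\lambda$ is nonzero on $G_{F_v}$, local duality shows that $\rH^2(F_v,\Q_p(1)\otimes\Lambda/X^2)\to\rH^2(F_v,\Q_p(1))$ is bijective. The obstruction to lifting $\bx$ is therefore $x\cup y$, which vanishes. By \eqref{eq:cochain}, the reductions of two lifts differ by a class $b$ with $\lambda\cup b=0$. Hence for $\nu\in D_v$ with $\exp\nu=x$, the number $\ell_v(\tilde x-w_y(\nu))$ does not depend on the lift. It is linear in $y$, because the $V_y$ are the pushouts of a single extension of $V$ by $\rH^1_f(F_v,V')^*\otimes\Q_p(1)$, to which both $\bx$ and $\nu$ lift in the same way. By \eqref{eq:fil} and the perfectness of the de Rham pairing, exactly one $\nu$ makes this linear form vanish. This defines $\Log\bx$, and linearity follows from uniqueness.

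For $\bx=X\bz$ take $x=0$ and $x'=z$ in \eqref{eq:cochain}. Then $\ell_v(b)=-\ell(\gamma)\inv_v(z\cup y)$, and \eqref{eq:LogX} follows from \eqref{eq:dualexp} and \eqref{eq:fil}. Finally, the image of $\rH^1(F_v,T_\Lambda)$ spans $\rH^1(F_v,V)$ because $\rH^2(F_v,T_\Lambda)$ is finite. So the span of $\Log(\cH_v)$ maps onto $D_v/\Fil^0$, and it contains $\Fil^0$ by \eqref{eq:LogX}.
\end{proof}

\subsection{$p$-adic regulators}

Put $S=\rH^1_f(F,V)$ and $S'=\rH^1_f(F,V')$. Both have dimension $s$, and they contain the lattices $\bS=T_p\Sel_{p^\infty}(A/F)$ and $\bS'=T_p\Sel_{p^\infty}(A'/F)$. Let $\bA\subset\rH^1_f(F_p,V)$ be the image of $A(F_p)\hat\otimes\Z_p$, a lattice of rank $g$.

Let $x\in S$, $y\in S'$, and let $\nu\in D$ satisfy $\exp\nu=\res_px$. The class $x\cup y\in\rH^2(G_\Sigma,\Q_p(1))$ vanishes locally, hence globally, so $x$ has a lift $\hat x\in\rH^1(G_\Sigma,V_y)$. Put
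\[
h(x,\nu;y)=\sum_{v\mid p}\ell_v\bigl(\hat x_v-w_y(\nu_v)\bigr)+\sum_{v\in\Sigma,\,v\nmid p\infty}\ell_v(\hat x_v),
\]
using $\rH^1(F_v,V_y)=\rH^1(F_v,\Q_p(1))$ in the second sum. By reciprocity this does not depend on $\hat x$, and it is bilinear in $(x,\nu)$ and $y$. If $N\subset D$ is a $\Q_p$-linear complement to $\Fil^0D$, then taking $\nu\in N$ gives the height pairing $\langle x,y\rangle_N$ of Zarhin and Nekov\'a\v r \cite{Zar,Nek93}. We write $\Reg_N$ for its discriminant on $\bS\times\bS'$, equal to $1$ if $s=0$. For $E/\Q$ and odd $p$ these are, up to normalization by a unit, the pairings used in \cite{BPR,PR93,Cas}.

\begin{defi}\label{def:reg}
Let $\underline\nu\in D^g$ satisfy $\exp\nu_i\in\bA$ for all $i$. Define $\bS_{\underline\nu}$ and $Q$ by the exact sequence
\begin{equation}\label{eq:Q}
0\to\bS_{\underline\nu}\to\bS\oplus\Z_p^g\to\bA\to Q\to0,
\end{equation}
whose middle map is $(x,a)\mapsto\res_px-\sum a_i\exp\nu_i$. If $Q$ is infinite, put $\Reg(\underline\nu)=0$. Otherwise let $\Reg(\underline\nu)$ be $\#Q$ times the discriminant of the pairing $((x,a),y)\mapsto h(x,\sum a_i\nu_i;y)$ on $\bS_{\underline\nu}\times\bS'$.
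\end{defi}

Note that $\rank\bS_{\underline\nu}=s+\rank Q$. If the $\nu_i$ span a complement $N$ to $\Fil^0D$, then $\bS_{\underline\nu}$ is a sublattice of $\bS$, and counting indices in \eqref{eq:Q} gives
\begin{equation}\label{eq:transversal}
\Reg(\underline\nu)\;\sim_p\;\bigl[\bA:{\textstyle\sum}\,\Z_p\exp\nu_i\bigr]\cdot\Reg_N.
\end{equation}

\section{A leading term formula}\label{sec:formula}

In this section we fix $\bc=(\bc_1,\dots,\bc_g)\in\cH^g$ and prove Theorem~\ref{thm:C}. The involution $\iota$ preserves orders of vanishing, and leading coefficients up to sign, so we ignore twists by $\iota$ here.

\subsection{Selmer complexes}\label{ss:complex}

The $\Lambda$-adic Tate pairing $\rH^1(F_p,T_\Lambda)\times\rH^1(F_p,T'_\Lambda)\to\Lambda$ is given in terms of the pairings at level $n$ by
\[
\langle\bx,\bz\rangle=\Bigl(\sum_{\tau\in\Gamma_n}\langle\tau x_n,z_n\rangle_n\,\tau\Bigr)_n.
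\]
It is linear in $\bz$ and $\iota$-semilinear in $\bx$. Put $\Col_\bc(\bz)=(\langle\bc_i,\bz\rangle)_i\in\Lambda^g$. Let $\X_\bc$ be the Pontryagin dual of the group of classes in $\rH^1(F_\infty,A[p^\infty])$ that are trivial at all places not above $p$ and orthogonal to $\ker(\Col_\bc)$ at $p$.

Using continuous cochains, we form the Selmer complex (cf.\ \cite[Ch.~6]{Nek06})
\[
\sC={\rm Cone}\Bigl(C^\bullet(G_\Sigma,T_\Lambda)\oplus U_p\oplus\bigoplus_{v\in\Sigma,\,v\nmid p}U_v\longrightarrow\bigoplus_{v\in\Sigma}C^\bullet(F_v,T_\Lambda)\Bigr)[-1].
\]
Here $U_p=\Lambda^g[-1]$ maps through cocycles representing the $\bc_i$; for finite $v\nmid p$ we take the unramified condition $U_v=C^\bullet(G_{F_v}/I_v,T^{I_v}_\Lambda)$; and $U_v=\tau_{\leq1}C^\bullet(F_v,T_\Lambda)$ for $v\mid\infty$. In degrees $\geq3$ the cohomology of $G_\Sigma$ is that of the real places. Hence $\rH^i(\sC)=0$ for $i>3$, and $\sC$ is perfect, also for $p=2$. Its formation commutes with base change. Put $\sC_0=\sC\otimes^{\mathbf L}_\Lambda\Lambda/X$.

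Let $\sC_f$ be the Selmer complex of $T$ with the Kummer conditions $(A(F_v)\hat\otimes\Z_p)[-1]$ at all finite $v\in\Sigma$ and the truncations $\tau_{\leq1}$ at infinity. Its $\rH^1$ is the compact Selmer group, an extension of $\bS$ by $A(F)[p^\infty]$. Poitou--Tate duality gives
\begin{equation}\label{eq:Cf}
\rH^2(\sC_f)\simeq\Sel_{p^\infty}(A'/F)^\vee,\qquad\rH^3(\sC_f)\simeq A'(F)[p^\infty]^\vee,
\end{equation}
and the other groups vanish. For finite $v\nmid p$ the Kummer condition is all of $\rH^1(F_v,T)$, and the order of $Y_v=\rH^1(F_v,T)/\rH^1_{\rm ur}(F_v,T)$ is the $p$-part of the Tamagawa number. Comparing local conditions, we get an exact triangle
\begin{equation}\label{eq:triangle}
\sC_0\to\sC_f\oplus\Z_p^g[-1]\to\Bigl(A(F_p)\hat\otimes\Z_p\oplus\bigoplus_vY_v\Bigr)[-1].
\end{equation}
Thus $\sC_0\otimes\Q_p$ has cohomology only in degrees $1$ and $2$. Writing $S_\bc$ for its $\rH^1$ and $S'_\bc$ for the dual of its $\rH^2$, we have the exact sequence
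\begin{equation}\label{eq:les}
0\to S_\bc\to S\oplus\Q_p^g\to\rH^1_f(F_p,V)\to(S'_\bc)^*\to(S')^*\to0.
\end{equation}
Let $\bS_\bc\subset S_\bc$ and $Q$ be the modules of \eqref{eq:Q} for $\underline\nu=\Log\bc$. By \eqref{eq:les}, $S'_\bc$ is an extension of ${\rm Hom}(Q,\Q_p)$ by $S'$. Choose a lattice $\bS'_\bc\subset S'_\bc$ that is an extension of ${\rm Hom}(Q,\Z_p)$ by $\bS'$. Both $\bS_\bc$ and $\bS'_\bc$ have rank $s+\rank Q$.

A perfect complex over $\Z_p$, together with lattices in its rational cohomology, has a determinant (or torsion) $\chi\in\Q_p^\times/\Z_p^\times$. We normalize it so that $\chi=\prod_i(\#\rH^i_{\rm tors})^{(-1)^i}$ when the lattices are the images of the integral cohomology. It is multiplicative in exact triangles, up to the determinant of the rational long exact sequence.

\begin{lemma}\label{lem:chi}
For the lattices $\bS_\bc$ and $(\bS'_\bc)^*$ we have $\chi(\sC_0)\sim_p\#Q_{\rm tors}\cdot\#A(F_p)[p^\infty]\cdot\cB(A/F)$.
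\end{lemma}

\begin{proof}
By the Cassels--Tate pairing, $\sha(A/F)[p^\infty]/{\rm div}$ and $\sha(A'/F)[p^\infty]/{\rm div}$ have the same order. So \eqref{eq:Cf} gives $\chi(\sC_f)\sim_p\cB(A/F)/{\rm Tam}(A/F)$ for the lattices $\bS$ and $(\bS')^*$. The third term of \eqref{eq:triangle}, with the lattice $\bA$, has $\chi^{-1}\sim_p\#A(F_p)[p^\infty]\cdot{\rm Tam}(A/F)$. The chosen lattices form a subcomplex of \eqref{eq:les} whose only cohomology is $Q_{\rm tors}$, at the term $\bA$. This contributes the factor $\#Q_{\rm tors}$.
\end{proof}

\begin{lemma}\label{lem:det}
At each height one prime $\mathfrak q$ of $\Lambda$, the complex $\sC_{\mathfrak q}$ is represented by a square matrix in degrees $1,2$, whose determinant generates $\cF_\bc\Lambda_{\mathfrak q}$.
\end{lemma}

\begin{proof}
Put $B=\Lambda^\vee$ and $\sC_B=\sC\otimes^{\mathbf L}B$. The Pontryagin dual of $\sC_B$ is $\sC^*={\rm RHom}_\Lambda(\sC,\Lambda)$, and by Shapiro's lemma the cohomology of $T_B$ is that of $A[p^\infty]$ over $F_\infty$.

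Each map $\rH^0(U_v\otimes B)\to\rH^0(F_v,T_B)$ is injective with finite cokernel. At $p$ this is Imai's theorem. At finite $v\nmid p$ it holds because $v$ is finitely decomposed in $F_\infty$ and $T^{I_v}\otimes\Q_p/\Z_p$ has finite index in $A[p^\infty]^{I_v}$. At infinite places the map is bijective. For $v\nmid p$ we have $\rH^1(U_v\otimes B)=\rH^1(U_v)\otimes B=0$, since $\rH^1(U_v)$ is $\Lambda$-torsion and $B$ is divisible. At $p$, the map $B^g\to\rH^1(F_p,T_B)$ is dual to $\Col_\bc$. Its kernel is dual to $\coker(\Col_\bc)$ and its image is the annihilator of $\ker(\Col_\bc)$.

The long exact sequence of the cone now shows that $\rH^i(\sC_B)$ is finite for $i\leq0$, and that $\rH^1(\sC_B)^\vee$ is, up to a finite module, an extension of $\coker(\Col_\bc)$ by $\X_\bc$. Also $\rH^3(\sC)\simeq A'(F_\infty)[p^\infty]^\vee$ is finite. So $\sC_{\mathfrak q}$ has no cohomology in degrees $\geq3$ and $\sC^*_{\mathfrak q}$ has none in degrees $\geq0$. A minimal free model of $\sC_{\mathfrak q}$ is therefore a matrix in degrees $1,2$. It is square because $\dim S_\bc=\dim S'_\bc$, and the cokernel of its transpose is $\rH^1(\sC_B)^\vee_{\mathfrak q}$.
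\end{proof}

\subsection{Derived heights}\label{ss:derived}

Over the discrete valuation ring $R=\Q_p[[X]]$, a finite free model of $\sC$ is the direct sum of a split acyclic complex and a minimal complex $\beta:P^1\to P^2$, with $\beta\equiv0\pmod X$. Thus $P^1/X=S_\bc$ and $(P^2)^*/X=S'_\bc$. We view $\beta$ as a bilinear form on $P^1\times(P^2)^*$.

\begin{defi}
For $k\geq1$ let $S^{(k)}_\bc\subset S_\bc$ be the image of $\{\bx\in P^1:\beta(\bx,\cdot)\equiv0\bmod X^k\}$, and define $S'^{(k)}_\bc\subset S'_\bc$ symmetrically. The $k$-th \emph{derived height} on $S_\bc^{(k)}\times S_\bc'^{(k)}$ is
\[
h^{(k)}(x,y)=\ell(\gamma)^k\cdot\bigl(X^{-k}\beta(\bx,\mathbf y)\bigr)(0),
\]
where $\bx,\mathbf y$ are lifts as in the definition of these spaces. If $S_\bc^{(k)}=0$ for large $k$, put
\[
\Reg_\bc^{\rm der}=\#Q_{\rm tors}\cdot\prod_{k\geq1}{\rm disc}\bigl(h^{(k)}\mid S_\bc^{(k)}/S_\bc^{(k+1)}\times S_\bc'^{(k)}/S_\bc'^{(k+1)}\bigr),
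\]
computed on the lattices induced by $\bS_\bc$ and $\bS'_\bc$.
\end{defi}

Choose bases in which $\beta={\rm diag}(X^{k_1},X^{k_2},\dots)$, with $1\leq k_i\leq\infty$. Then $S_\bc^{(k)}$ and $S_\bc'^{(k)}$ are spanned by the basis vectors with $k_i\geq k$, and $h^{(k)}$ is well defined, with kernels $S_\bc^{(k+1)}$ and $S_\bc'^{(k+1)}$. In particular $\Reg_\bc^{\rm der}\neq0$. Minimal complexes are unique up to isomorphism, so nothing depends on the model: $S^{(k)}_\bc$ consists of the classes that lift to $\rH^1(\sC\otimes R/X^k)$.

\begin{prop}\label{prop:first}
For $(x,a)\in S_\bc$ and $y\in S'$ we have $h^{(1)}((x,a),y)=\pm h(x,\sum a_i\Log\bc_i;y)$.
\end{prop}

\begin{proof}
Represent $x$ and $y$ by global cocycles. For $v\in\Sigma$, lift the cocycle $x_v$ to a cocycle $x_v+Xx'_v$ whose class is the $v$-component of $\sum a_i\bc_i$ if $v\mid p$, and is zero otherwise. Then $\partial x'_v=\lambda\cup x_v$. The Bockstein map $X^{-1}\beta$ of $\sC\otimes R/X^2$ sends $(x,a)$, up to sign, to the class of the pair $(\lambda\cup x,(x'_v)_v)$.

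The duality \eqref{eq:Cf} is given by the usual formula for the Poitou--Tate pairing. If $z$ is a global $2$-cocycle and $\partial t_v=z_v$, the pairing of $(z,(t_v)_v)$ with $y$ is $\pm\sum_v\inv_v(f_v-t_v\cup y)$, where $f$ is a global cochain with $\partial f=z\cup y$. Choose a global $b$ with $\partial b=x\cup y$, that is, a lift $\hat x$. We may take $f=-\lambda\cup b$, and so
\[
h^{(1)}((x,a),y)=\pm\ell(\gamma)\sum_v\inv_v(\lambda\cup b+x'_v\cup y).
\]
Lift $x_v+Xx'_v$ to a cocycle $\tilde\bx_v$ with values in $V_y\otimes\Lambda/X^2$, taking a coboundary if $v\nmid p$. Let $(b_v,b'_v)$ be the corresponding local cochains. By \eqref{eq:cochain},
\[
\lambda\cup b+x_v'\cup y=\lambda\cup(b-b_v)+\partial b'_v.
\]
Hence $h^{(1)}((x,a),y)=\pm\sum_v\ell_v(\hat x_v-\tilde x_v)$. For $v\mid p$, Proposition~\ref{prop:Log} lets us replace $\tilde x_v$ by $w_y(\sum a_i\Log\bc_{i,v})$.
\end{proof}

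\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}
The map $\Log$ is given by Proposition~\ref{prop:Log}. By Lemma~\ref{lem:det}, $\cF_\bc=0$ if and only if $\det\beta=0$, which means that $\varrho=\sum_k\dim S_\bc^{(k)}=\sum_ik_i$ is infinite. Otherwise the same lemma shows that $\cF_\bc$ is, up to $\Lambda^\times$, the determinant of the acyclic complex $\sC\otimes{\rm Frac}(\Lambda)$ in $\Lambda$-bases of a free model. Choose bases of $P^1$ and $(P^2)^*$ lifting bases of $\bS_\bc$ and $\bS'_\bc$. Splitting off the acyclic summand over $R$ gives
\[
\cF_\bc=\Theta\cdot\det\beta,\qquad\Theta\in R^\times,
\]
where $\Theta$ is the alternating product of the determinants of the changes of basis. Reducing the splitting modulo $X$ shows that $\Theta(0)\sim_p\chi(\sC_0)$, for the lattices of Lemma~\ref{lem:chi}.

The order of $\det\beta$ is $\varrho$, and $(\det\beta)^*\sim_p\ell(\gamma)^{-\varrho}\prod_k{\rm disc}\,h^{(k)}$. Indeed, this is clear in the diagonalizing bases, and a change of bases multiplies both sides by the same factor. Lemma~\ref{lem:chi} now gives (ii).

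For (i), we have $\varrho\geq\dim S_\bc=s+\rank Q$. Equality $\varrho=s$ holds if and only if $Q$ is finite and $h^{(1)}$ is non-degenerate. When $Q$ is finite we have $\bS'_\bc=\bS'$. So by Proposition~\ref{prop:first}, $\varrho=s$ if and only if $\Reg(\Log\bc)\neq0$, and then $\Reg^{\rm der}_\bc\sim_p\Reg(\Log\bc)$. Thus either (i) is a case of (ii), or both sides of (i) vanish.
\end{proof}

\section{Signed Coleman maps}\label{sec:signed}

In this section $K=F_v$ is unramified over $\Q_p$, with Frobenius $\sigma$, and $K_n$ is the $n$-th layer of its cyclotomic $\Z_p$-extension. We compute $\Log$ on the classes that define the signed Coleman maps. Fix a compatible system $\varepsilon=(\zeta_m)_m$ of primitive $p^m$-th roots of unity. Note that $K_n\subset K(\zeta_{n+\delta})$ and $\ell(\gamma)\sim_pp^\delta$.

\subsection{Norm-compatible classes with small denominators}

Assume that the reduction of $A$ at $v$ has $p$-rank zero. If $\varphi$ is the Frobenius of $D_v=\mathbf D_{\rm cris}(V)$, then $p\varphi$ and $\varphi^{-1}$ are topologically nilpotent. Put $\cE=(1-p^{-1}\varphi^{-1})(1-\varphi)^{-1}$, and for $\nu\in D_v$ put
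\[
G_m(\nu)=(1-\varphi)^{-1}\nu+\sum_{k=0}^{m-1}(\zeta_{m-k}-1)\varphi^k\nu\in K(\zeta_m)\otimes_KD_v.
\]
For $m\geq1$ we have
\begin{equation}\label{eq:G}
G_m(\nu)=\zeta_m\nu+G_{m-1}(\varphi\nu).
\end{equation}
Let $W$ be $V$, or $V_y$ with $y\in\rH^1_f(K,V')$; in the second case we embed $D_v$ in $\mathbf D_{\rm cris}(W)$ by $\nu\mapsto\tilde\nu$. Following Perrin-Riou \cite{PR94}, put
\[
\Omega_n^W(\nu)=\cor_{K(\zeta_m)/K_n}\exp_W\bigl(G_m((p\varphi)^{-m}\nu)\bigr)\in\rH^1(K_n,W),\qquad m=n+\delta.
\]
The next lemma is essentially hers. We include the proof in order to cover $p=2$.

\begin{lemma}\label{lem:denom}
The classes $\Omega_n^W(\nu)$ are compatible under corestriction, and $\Omega^W_0(\nu)=\exp_W(\cE\nu)$. For any stable lattice $T_W\subset W$, there are integers $k_n$ with $n-k_n\to\infty$ such that $p^{k_n}\Omega^W_n(\nu)$ comes from $\rH^1(K_n,T_W)$.
\end{lemma}

\begin{proof}
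By \eqref{eq:G}, the trace of $G_m(\nu)$ to $K(\zeta_{m-1})$ is $G_{m-1}(p\varphi\nu)$ if $m\geq2$, and $\cE(p\varphi\nu)$ if $m=1$. This gives the first two claims. Let $M\subset D_v$ be a lattice stable under $p\varphi$. Since $\varphi^{-m}\nu\to0$, it is enough to show that the classes $\exp_WG_m(\nu)$ have bounded denominators for all $m\geq1$ and $\nu\in M$. The term $(1-\varphi)^{-1}\nu$ is defined over $K$ and may be dropped.

Consider the Banach space $\mathbb B=t^{-1}\mathbf B^+_{\rm cris}\otimes W$, with the Galois-stable unit ball $t^{-1}\mathbf A_{\rm cris}\otimes T_W$. It contains $\mathbf D_{\rm cris}(W)$, because the latter equals its $\Fil^{-1}$. Since $[\varepsilon]^{c}-1\in p^k\mathbf A_{\rm cris}$ for $c\in p^k\Z_p$, the series
\[
b=\sum_{k\geq0}\bigl([\varepsilon]^{p^{k-m}}-1\bigr)\varphi^k\nu
\]
converges in $\mathbb B$. It is congruent to $G_m(\nu)-(1-\varphi)^{-1}\nu$ modulo $\mathbf B^+_{\rm dR}\otimes W$, and $(1-\varphi)b=([\varepsilon]^{p^{-m}}-1)\nu$ is bounded independently of $m$ and $\nu$. The map $1-p^{-1}\varphi:\Fil^1\mathbf B^+_{\rm cris}\to\mathbf B^+_{\rm cris}$ is onto \cite[Thm.~5.3.7]{Fon}. By the open mapping theorem there are bounded elements $b'\in\Fil^0\mathbb B$ with $(1-\varphi)b'=(1-\varphi)b$. Our class is then represented by $\tau\mapsto(\tau-1)(b-b')$. If $\kappa(\tau)=1+p^mc$ with $c\in\Z_p$, then
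\[
(\tau-1)b=\sum_{k\geq0}[\varepsilon]^{p^{k-m}}\bigl([\varepsilon]^{cp^k}-1\bigr)\varphi^k\nu\in\mathbf A_{\rm cris}\cdot M.
\]
So the values of these cocycles are bounded in $\mathbb B$, and hence lie in a fixed lattice of $W$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\nu\in D_v$. Suppose that $\bx^{(n)}\in\cH_v\otimes\Q_p$ has image $\Omega^V_n(\nu)$ in $\rH^1(K_n,V)$, and that $p^n\bx^{(n)}\to0$ in the $p$-adic topology. Then $\Log\bx^{(n)}\to\cE\nu$.
\end{prop}

\begin{proof}
Let $y\in\rH^1_f(K,T')$, and let $T_y\subset V_y$ be the corresponding extension of $T$ by $\Z_p(1)$. Choose $k_n$ as in Lemma~\ref{lem:denom} for $T_y$, and such that also $p^{k_n}\bx^{(n)}$ comes from $\cH_v$. As $\rH^2(K,\Z_p(1)_\Lambda)=\rH^2(K,\Z_p(1))$, this class lifts to a class $p^{k_n}\tilde\bx^{(n)}\in\rH^1(K,(T_y)_\Lambda)$. Its $n$-th component and $p^{k_n}\Omega_n^{V_y}(\nu)$ are integral classes with the same image in $\rH^1(K_n,V)$. The torsion of $\rH^1(K_n,T)$ is bounded by Imai's theorem. So after increasing all $k_n$ by a constant, the two classes differ by an element of $\rH^1(K_n,\Z_p(1))$. On its corestriction $\ell_v$ takes a value in $p^n\Z_p$, because $\ell(G_{K_n})\subset p^n\Z_p$. Therefore
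\[
\ell_v\bigl(w_y(\Log\bx^{(n)}-\cE\nu)\bigr)=\ell_v\bigl(\tilde x^{(n)}-w_y(\cE\nu)\bigr)\in p^{n-k_n}\Z_p.
\]
Since $\Log\bx^{(n)}-\cE\nu\in\Fil^0D_v$ and $y$ is arbitrary, the claim follows from \eqref{eq:fil}.
\end{proof}

\subsection{The signed classes}

Now let $A=E$ be defined over $\Q$ and supersingular at $p$. Then $D_v=K\otimes D_p(E)$ and $p\varphi=\sigma\phi$, where $\sigma$ and $\phi$ act on the two factors. Since $E(K)[p]=0$, the $\Lambda$-module $\rH^1(K,T_\Lambda)$ is free of rank $2[K:\Q_p]$ and self-dual, and its quotient by $\omega_n=(1+X)^{p^n}-1$ is $\rH^1(K_n,T)$.

Put $\nu_0=p^{-1}\phi\omega_E$. In the supersingular case $(\omega_E,\nu_0)$ is a basis of the integral de Rham cohomology, so $[\omega_E,\nu_0]_{\rm dR}$ is a unit. The formal group $\hat E$ has height two, so its logarithm maps $E(K)\hat\otimes\Z_p=\hat E(K)$ isomorphically onto $p\cO_K$, also for $p=2$. With \eqref{eq:dualexp} this gives
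\begin{equation}\label{eq:lattices}
\hat E(K)=\exp(\cO_K\,\phi\omega_E),\qquad\exp^*\rH^1(K,T)=p^{-1}\cO_K\,\omega_E.
\end{equation}
For $\alpha\in\cO_K$ put $d_n(\alpha)=\Omega^V_n(\alpha\otimes\phi^{n+\delta}\nu_0)$. For $K=\Q_p$ and $\alpha=1$ these are, up to a common unit, the traces to $K_n$ of the points used in \cite{Kob03,Spr12}.

\begin{lemma}\label{lem:points}
We have $d_n(\alpha)\in\hat E(K_n)$, and $\cor_{K_{n+1}/K_n}d_{n+1}(\alpha)=a_pd_n(\alpha)-d_{n-1}(\alpha)$ for $n\geq1$.
\end{lemma}

\begin{proof}
With $m=n+\delta$, the class $d_n(\alpha)$ is the corestriction of $\exp G_m(\alpha'\otimes\nu_0)$, where $\alpha'=\sigma^{-m}\alpha$. Write $(\phi/p)^k\nu_0\equiv b_k\nu_0$ modulo $\Fil^0$, so that $b_{-1}=0$, $b_0=1$ and $pb_k=a_pb_{k-1}-b_{k-2}$. The series $f(Z)=\sum_{k\geq0}b_k\sigma^k(\alpha')((1+Z)^{p^k}-1)$ has integral derivative and satisfies $(\Psi^2-a_p\Psi+p)f=p\alpha'Z$, where $\Psi f=f^\sigma((1+Z)^p-1)$. Hence
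\[
f^{\sigma^2}(Z^{p^2})-a_pf^\sigma(Z^p)+pf(Z)\equiv0\pmod p.
\]
By Honda's theory \cite{Hon}, as in \cite[\S8]{Kob03} and \cite[\S2]{Spr12}, this implies $\exp_{\hat E}\circ f\in\cO_K[[Z]]$. Evaluating at $Z=\zeta_m-1$ shows that the sum in the definition of $G_m$ is the logarithm of a point. The same holds for the remaining term, by \eqref{eq:lattices} and the identity
\begin{equation}\label{eq:inverse}
(1-\varphi)^{-1}=p\,q^{-1}(1-\sigma\phi^{-1}),\qquad q=\sigma^2-a_p\sigma+p\in\Z_p[\sigma]^\times.
\end{equation}

Next, $\cor d_{n+1}(\alpha)=\Omega^V_n(\alpha\otimes\phi^{m+1}\nu_0)=a_pd_n(\alpha)-p\,\Omega^V_n(\alpha\otimes\phi^{m-1}\nu_0)$. The last term is the corestriction of $\exp G_m(\alpha'\otimes\omega_E)$. By \eqref{eq:G} this exponential equals $\exp G_{m-1}(\sigma\alpha'\otimes\nu_0)$, whose corestriction is $d_{n-1}(\alpha)$.
\end{proof}

Put $\Phi_n=\omega_n/\omega_{n-1}$ and, following Sprung,
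\[
C_n=\begin{pmatrix}a_p&1\\-\Phi_n&0\end{pmatrix},\qquad C=\begin{pmatrix}a_p&1\\-p&0\end{pmatrix},\qquad M_n=C_1\cdots C_nC^{-n}.
\]
Then $M_n(0)=1$, and $p^nC^{-n}\to0$ because $p^{-1}C^2\in{\rm GL}_2(\Z_p)$. The following is Sprung's factorization \cite{Spr12}, applied to the points themselves.

\begin{lemma}\label{lem:factor}
There are unique $\bc^\sharp(\alpha),\bc^\flat(\alpha)\in\rH^1(K,T_\Lambda)$ such that for all $n\geq0$
\begin{equation}\label{eq:factor}
(\bc^\sharp(\alpha),\bc^\flat(\alpha))\,C_1^\iota\cdots C_n^\iota\equiv(d_{n+1}(\alpha),d_n(\alpha))\pmod{\omega_n}.
\end{equation}
They lie in $\cH_v$ and are $\Z_p$-linear in $\alpha$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:points} says that $d_{j+1}\equiv a_pd_j-\Phi^\iota_jd_{j-1}$ modulo $\omega_j$. Fix $n$ and lift $d_{n+1},d_n$ to $\rH^1(K,T_\Lambda)$. Since $(\omega_j)=(\Phi_j^\iota\omega_{j-1})$, we can successively lift $d_{n-1},\dots,d_0$ so that these congruences become equalities. The lifts of $(d_1,d_0)$ then solve \eqref{eq:factor} at all levels up to $n$, and existence follows by compactness.

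Multiplying by the adjugate matrices shows that a difference of two solutions lies in the image of ${\rm adj}(C_n^\iota)\cdots{\rm adj}(C_1^\iota)$ for every $n$. A product of two such factors vanishes modulo $(p,X)$, so the difference is zero. Linearity follows, and the case $n=0$ shows that the classes lie in $\cH_v$.
\end{proof}

\begin{prop}\label{prop:signed}
For $\bullet\in\{\sharp,\flat\}$ we have $\Log\bc^\bullet(\alpha)=N_\bullet(q^{-1}\alpha)$, with $N_\bullet$ as in \eqref{eq:N}.
\end{prop}

\begin{proof}
Since $(\phi^{j+1},\phi^j)C=(\phi^{j+2},\phi^{j+1})$, the congruence \eqref{eq:factor} says that $(\bc^\sharp(\alpha),\bc^\flat(\alpha))M_n^\iota$ has image
\[
\bigl(\Omega_n^V(\alpha\otimes\phi^{\delta+1}\nu_0),\ \Omega^V_n(\alpha\otimes\phi^\delta\nu_0)\bigr)
\]
at level $n$. We have $p^nM_n^\iota\to0$. Also, multiplication by $M_n^\iota$ does not change $\Log$, since $M_n^\iota(0)=1$. So Proposition~\ref{prop:limit} gives $\Log\bc^\flat(\alpha)=\cE(\alpha\otimes\phi^\delta\nu_0)$ and $\Log\bc^\sharp(\alpha)=\phi\Log\bc^\flat(\alpha)$. Finally $\cE=p\,q^{-1}\phi^{-2}(\phi-\sigma)(\phi-\sigma^{-1})$ by \eqref{eq:inverse}.
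\end{proof}

Define $u_0=(p-1)/p$, $u_1=a_p-\sigma-\sigma^{-1}$ and $u_{j+1}=a_pu_j-pu_{j-1}$. By induction, for $j\geq1$,
\begin{equation}\label{eq:u}
\phi^{j-1}(\phi-\sigma)(\phi-\sigma^{-1})=u_j\phi-pu_{j-1}.
\end{equation}
Put $u_\flat=u_\delta$ and $u_\sharp=u_{\delta+1}$. Then $N_\bullet(\alpha)\equiv u_\bullet\alpha\otimes\phi\omega_E$ modulo $\Fil^0$. So the contribution of $v$ to the integer $e$ of the Introduction is $e_v=\dim_{\Q_p}\ker(u_{\epsilon_v}\mid K)$. Note that $u_2\equiv1\pmod p$ is a unit. For odd $p$, the operator $u_\flat=u_1$ has a kernel only if $a_p=0$ and $4\mid[K:\Q_p]$, and the kernel then has dimension $2$.

\subsection{The local conditions}\label{ss:conditions}

Define
\[
\Col^\bullet:\rH^1(K,T_\Lambda)\to{\rm Hom}_{\Z_p}(\cO_K,\Lambda),\qquad\Col^\bullet(\bz)(\alpha)=\langle\bc^\bullet(\alpha),\bz\rangle.
\]
With $P_n(\bz)(\alpha)=\sum_{\tau\in\Gamma_n}\langle\tau d_n(\alpha),z_n\rangle_n\tau$, the congruence \eqref{eq:factor} becomes
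\begin{equation}\label{eq:Sprung}
(\Col^\sharp\bz,\Col^\flat\bz)\,C_1\cdots C_n\equiv(P_{n+1}\bz,P_n\bz)\pmod{\omega_n}.
\end{equation}
For $K=\Q_p$ this is, up to a common unit, the relation defining Sprung's maps \cite{Spr12}; for unramified $K$ compare \cite{Spr16}. The \emph{signed local condition} is
\[
H_v^\bullet=(\ker\Col^\bullet)^\perp+E(K)\otimes\Q_p/\Z_p\subset\rH^1(K_\infty,E[p^\infty]).
\]
The $\epsilon$-Selmer group consists of the classes in $\rH^1(F_\infty,E[p^\infty])$ that lie in $H^{\epsilon_v}_v$ at each $v\mid p$ and are trivial at all other places. We denote its dual by $\X^\epsilon$. By the next lemma, the second summand of $H_v^\bullet$ is redundant when $u_\bullet$ is injective. In particular, for $F=\Q$ we recover Sprung's Selmer groups (see also \cite{Ada} for $p=2$).

\begin{lemma}\label{lem:image}
Let $e_\bullet=\dim_{\Q_p}\ker(u_\bullet\mid K)$, and let $\cK_0^\bullet\subset\ker\Col^\bullet$ be the annihilator of $H_v^\bullet$. Then $\coker\Col^\bullet$ has characteristic ideal $(X^{e_\bullet})$, and $(\ker\Col^\bullet)/\cK^\bullet_0\simeq(\Lambda/X)^{e_\bullet}$.
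\end{lemma}

\begin{proof}
The class $\bc^\sharp(u_\flat\alpha)-\bc^\flat(u_\sharp\alpha)$ vanishes modulo $X$, so it equals $X\be(\alpha)$ for a unique $\be(\alpha)$. By \eqref{eq:LogX}, Proposition~\ref{prop:signed} and \eqref{eq:u},
\[
\pm\ell(\gamma)\exp^*e(\alpha)=p(u_{\delta+1}u_{\delta-1}-u_\delta^2)\,q^{-1}\alpha\otimes\omega_E=p^{\delta-1}\bigl((p-1)u_2-pu_1^2\bigr)q^{-1}\alpha\otimes\omega_E.
\]
The factor $(p-1)u_2-pu_1^2$ is a unit and $\ell(\gamma)\sim_pp^\delta$. So by \eqref{eq:lattices} the classes $e(\alpha)$ generate $\rH^1(K,T)/\hat E(K)$. Let $\circ$ be the sign with $u_\circ=u_2$. The classes $c^\circ(\alpha)$ generate $\hat E(K)$. By Nakayama's lemma and self-duality,
\[
\bz\mapsto(f,f')=(\langle\bc^\circ(\cdot),\bz\rangle,\langle\be(\cdot),\bz\rangle)
\]
is an isomorphism onto ${\rm Hom}(\cO_K,\Lambda)^2$. Moreover $\bz$ kills $E(K)\otimes\Q_p/\Z_p$ if and only if $f\equiv0\pmod X$. This proves the lemma for $\circ$.

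For the other sign, $\Col^\bullet(\bz)\circ u_2=f\circ u_\bullet\pm X^\iota f'$. Hence $\coker\Col^\bullet$ and $(\ker\Col^\bullet)/\cK_0^\bullet$ are the cokernel and the kernel of $u_\bullet$ on ${\rm Hom}(\cO_K,\Lambda/X)$.
\end{proof}

For $K=\Q_p$, $p>2$ and $a_p=0$, this description of the Coleman maps is due to Kurihara--Pollack \cite{KP}.

\begin{rem}\label{rem:pm}
Suppose $a_p=0$. Then \eqref{eq:Sprung} reads $P_n\equiv\pm\Phi_1\Phi_3\cdots\Phi_{n-1}\Col^\flat$ for even $n$, and $P_n\equiv\pm\Phi_2\Phi_4\cdots\Phi_{n-1}\Col^\sharp$ for odd $n$. So $\ker\Col^\flat$ (resp.\ $\ker\Col^\sharp$) is the annihilator of the conjugates of the $d_n(\alpha)$ with $n$ even (resp.\ odd). Together with $\hat E(K)$, these points span over $\Q_p$ the isotypic components of $\hat E(K_\infty)\otimes\Q_p$ for the trivial character and the characters of order $p^n$ with $n$ even (resp.\ odd). This follows from Lemma~\ref{lem:points} and the non-vanishing of Gauss sums. Hence for odd $p$, the conditions $H_v^\flat$ and $H_v^\sharp$ are the groups $E^+(K_\infty)\otimes\Q_p/\Z_p$ and $E^-(K_\infty)\otimes\Q_p/\Z_p$ of \cite{Kob03,Kim,KO}.
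\end{rem}

\section{Proof of the main results}

Put $\mathbb H^1=\rH^1(G_\Sigma,T_\Lambda)$, which is torsion-free since $E(F)[p]=0$. Let $\X^{\rm str}$ be the dual of the group of everywhere locally trivial classes in $\rH^1(F_\infty,E[p^\infty])$. For a submodule $\cK\subset\rH^1(F_p,T_\Lambda)$, let $\X_\cK$ be the dual Selmer group with condition $\cK^\perp$ at $p$. Poitou--Tate duality gives the exact sequence
\begin{equation}\label{eq:PT}
\mathbb H^1\to\rH^1(F_p,T_\Lambda)/\cK\to\X_\cK\to\X^{\rm str}\to0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\bc$ consist of the classes $\bc^{\epsilon_v}(\alpha)$, where $v\mid p$ and $\alpha$ runs over a $\Z_p$-basis of $\cO_{F_v}$. We put $S_\epsilon^{(k)}=S^{(k)}_\bc$ and $\Reg^{\rm der}_\epsilon=\Reg^{\rm der}_\bc$.

\begin{proof}
We first show that $(\xi^\epsilon)=(\cF_\bc)$. Put $\cK=\ker\Col_\bc$ and $\cK_0=\bigoplus_v\cK_0^{\epsilon_v}$, so that $\X_\cK=\X_\bc$ is a quotient of $\X_{\cK_0}=\X^\epsilon$. If $\X_\bc$ is not torsion, both ideals are zero. Otherwise $\X^{\rm str}$ is torsion, so $\mathbb H^1$ has rank $g$ by the global Euler characteristic formula. By \eqref{eq:PT} its image modulo $\cK$ also has rank $g$, so the first map of \eqref{eq:PT} is injective. Comparing the sequences for $\cK$ and $\cK_0$ gives
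\[
0\to\cK/\cK_0\to\X^\epsilon\to\X_\bc\to0.
\]
By Lemma~\ref{lem:image}, both $\cK/\cK_0$ and $\coker\Col_\bc$ have characteristic ideal $(X^e)$. Hence $(\xi^\epsilon)=(\cF_\bc)\subset(X^e)$.

By Proposition~\ref{prop:signed}, $\Log\bc$ is a basis of the lattice spanned by $\underline N_\epsilon$. As $E(F_p)[p]=0$, parts (i) and (ii) follow from Theorem~\ref{thm:C}.

For (iii), let $k\geq2$, and let $F$ be the maximal real subfield of $\Q(\mu_{2^{k+2}})$, of degree $2^k$. Choose a prime $p$ with $p\equiv2\pmod3$ and $p\equiv1+2^k\pmod{2^{k+1}}$. The curve $y^2+y=x^3$ has $a_p=0$, and each of the $2^{k-2}$ primes of $F$ above $p$ has degree $4$. So $\ord_X\xi^\epsilon\geq e=2^{k-1}$ when all signs are $+$. On the other hand, $E(\Q(\mu_{2^\infty}))$ is finitely generated by \cite{Roh} and \cite[Thm.~14.4]{Kat}, so $\rank E(F)$ is bounded independently of $k$.
\end{proof}

\subsection{Comparison of the two signs}

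Let $F=\Q$, and identify ${\rm Hom}(\Z_p,\Lambda)$ with $\Lambda$. Let $\theta_n\in\Q[\Gamma_n]$ be the image of the Mazur--Tate element of $E$ of level $p^{n+\delta}$. We use three known facts, valid for all $p$.
\begin{itemize}
\item[(a)] $\X^{\rm str}$ is torsion and $\mathbb H^1$ has rank one. There are $\bz\in\mathbb H^1$ and $c\in\Q_p^\times$ such that $P_n(\res_p\bz)=c\,\theta_n$ for all $n$. This is Kato's theorem \cite[Thms.~12.4, 12.5]{Kat}, with Kurihara's computation of $P_n$ \cite{Kur}; see also \cite[\S6]{Spr12}.
\item[(b)] There is an element $w\in\pm\Gamma$ such that $\theta_n^\iota=w\theta_n$ for all $n$ \cite[\S1.6]{MT}.
\item[(c)] $\theta_n\neq0$ for all large $n$ \cite{Roh}.
\end{itemize}
Put $L^\bullet=\Col^\bullet(\res_p\bz)$. By (a), (c) and \eqref{eq:Sprung}, the vector $\mathbf L=(L^\sharp,L^\flat)$ is nonzero. Put $\Delta=(p+1)^2-a_p^2\in\Z_p^\times$.

\begin{prop}\label{prop:gap}
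If $\ord_XL^\flat>\ord_XL^\sharp$, then $L^\flat/L^\sharp\equiv\frac{a_p}{2\Delta}X\pmod{X^2}$. If $\ord_XL^\sharp>\ord_XL^\flat$, then $L^\sharp/L^\flat\equiv-\frac{p^2a_p}{2\Delta}X\pmod{X^2}$. The larger order is allowed to be infinite.
\end{prop}

\begin{proof}
Each coefficient of $\omega_n$ is $O(p^n)$, and $p^nC^{-n}\to0$. Hence any sequence of vectors in $\omega_n\Lambda^2C^{-n}$ tends to zero coefficientwise in $R^2$. Since $C_{n+1}\equiv C\pmod{\omega_n}$, the matrices $M_n$ converge to some $M\in{\rm GL}_2(R)$ with $M(0)=1$. This is Sprung's logarithm matrix, up to a constant matrix. By (a), (b) and \eqref{eq:Sprung} we have $(\mathbf LM_n)^\iota-w\mathbf LM_n\in\omega_n\Lambda^2C^{-n}$, so
\[
(\mathbf LM)^\iota=w\,\mathbf LM.
\]
The ratio of the two entries of $\mathbf LM$ is thus fixed by $\iota$. If it lies in $R$, its linear coefficient is zero, because $X^\iota\equiv-X\pmod{X^2}$.

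We compute the derivative $M'(0)$. With $J={\rm diag}(0,1)$ we have $C_n'(0)=\frac{p-1}2p^{n-1}JC$, and so
\[
M'(0)=\frac{p-1}{2}\sum_{n\geq0}p^nC^nJC^{-n}.
\]
The powers of $C$ act boundedly by conjugation, so this is the unique solution $Y$ of $YC-pCY=\frac{p-1}2JC$. Direct substitution shows that
\[
M'(0)=\frac1{2\Delta}\begin{pmatrix}-p(p+1)&-a_p\\p^2a_p&a_p^2-p-1\end{pmatrix}.
\]
Suppose $\rho=L^\flat/L^\sharp$ lies in $XR$. The second entry of $\mathbf LM$ divided by the first is
\[
\frac{M_{12}+\rho M_{22}}{M_{11}+\rho M_{21}}\equiv\Bigl(\rho'(0)-\frac{a_p}{2\Delta}\Bigr)X\pmod{X^2},
\]
so $\rho'(0)=a_p/2\Delta$. The other case is the same, with $M_{21}$ in place of $M_{12}$.
\end{proof}

\begin{rem}
The proposition concerns the original maps of \cite{Spr12}, which define the Selmer groups. Sprung's \emph{completed} $p$-adic $L$-functions each satisfy a functional equation, and their orders of vanishing have the same parity, as do those of Pollack's functions \cite{DS}. We obtain no bound on the difference of the orders in those cases.
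\end{rem}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}
For $F=\Q$ we have $\sigma=1$. If $p$ is odd, then $u_\flat=a_p-2$ and $u_\sharp=u_2$ are units. If $p=2$, then $u_\flat=u_2$ is a unit, and $u_\sharp=u_3$ equals $4,-2,-6$ for $a_2=0,2,-2$ respectively. So $e=0$, the line $\Q_pN_\bullet$ is a complement to $\Fil^0$, and $S^{(1)}_\bullet=S$. By \eqref{eq:transversal} and \eqref{eq:lattices} we have $\Reg(N_\bullet)\sim_pu_\bullet\Reg_p^\bullet$. Thus Theorem~\ref{thm:B}(i) gives the formula in (i). The last claim of (i) follows because $s\geq r$, with equality exactly when $\sha(E/\Q)[p^\infty]$ is finite.

The maps $\Col^\bullet$ have finite cokernel by Lemma~\ref{lem:image}. As in \cite{Kob03,Cas}, fact (a) and the sequence \eqref{eq:PT} then give
\[
(\xi^\bullet)\cdot{\rm char}_\Lambda(\mathbb H^1/\Lambda\bz)=(L^\bullet)\cdot{\rm char}_\Lambda(\X^{\rm str}).
\]
So $\xi^\bullet\neq0$ if and only if $L^\bullet\neq0$, and $(\xi^\sharp L^\flat)=(\xi^\flat L^\sharp)$. If $a_p\neq0$, Proposition~\ref{prop:gap} shows that the orders of $L^\sharp$ and $L^\flat$ differ by at most one, and gives the ratio of the leading coefficients when they differ. This proves (iii), and shows in passing that both orders are finite, as predicted in \cite{Spr12}. If $a_p=0$, both $L^\bullet$ are nonzero by (a), (c) and Remark~\ref{rem:pm}. Hence $\varrho_\bullet<\infty$ in all cases, and (ii) follows from Theorem~\ref{thm:B}(ii).
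\end{proof}

\begin{rem}\label{rem:str}
Suppose $r\geq1$ and $\sha(E/\Q)[p^\infty]$ is finite. Choose a basis $x_1,\dots,x_r$ of $\bS=E(\Q)\otimes\Z_p$ such that $x_2,\dots,x_r$ span the kernel of $\res_p$. Their height determinant is $\Reg_p^{\rm str}$. The lines $\Q_pN_\sharp$ and $\Q_pN_\flat$ are distinct, since $\phi$ has no eigenvalue in $\Q_p$. By \eqref{eq:fil}, the two Gram matrices differ only in the $(1,1)$ entry, by a nonzero multiple of $\log_{\omega_E}(x_1)^2\neq0$. So $\Reg_p^\sharp-\Reg_p^\flat$ is $\Reg_p^{\rm str}$ times a nonzero number. If $\Reg_p^{\rm str}\neq0$, at most one of the two regulators vanishes, and $\min(\varrho_\sharp,\varrho_\flat)=r$.
\end{rem}

\end{document}
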